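\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\def\gS{\mathfrak S}\def\wS{\widehat{\mathfrak S}}\def\gM{\mathfrak M}\def\gm{\mathfrak m}
\def\O{\mathcal O}\def\M{\mathcal M}\def\D{\mathcal D}\def\A{\mathcal A}
\def\Z{\mathbb Z}\def\vi{\varphi}\def\be{\mathbf e}
\def\Diso{\mathbb D_{\mathrm{iso}}}\def\Frac{\operatorname{Frac}}\def\Hom{\operatorname{Hom}}

\begin{document}
\title{Hodge--Pink structures for $\vi/\gS$-modules\\ with an arbitrary Frobenius lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We classify Breuil--Kisin modules up to isogeny for an arbitrary Frobenius lift, an arbitrary residue field and any number of legs.

Genestier and Lafforgue \cite{GL} obtained such a classification, by weakly admissible Hodge--Pink structures, for a perfect residue field, the lift $u\mapsto u^p$ and one Eisenstein polynomial. They observed that their method does not seem to reach the lifts used for $(\vi,\Gamma)$-modules, and that the construction of their functor breaks down there. We will see that their statement is in fact false for these lifts, and we find the exact amplitudes in which it survives. It becomes true for all lifts once the isocrystal is allowed to depend on $u$. The proof is different from theirs and, like theirs, does not use Kedlaya's slope filtration theorem.

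Let $W$ be a complete discrete valuation ring with uniformizer $z$, valuation $v$, residue field $k$ and fraction field $K_0$. Put $\gS=W[[u]]$ and $\gm=(z,u)$. Fix an integer $q\geq2$ and a ring endomorphism $\vi$ of $\gS$ such that
\[\vi(z)=z,\qquad \vi(u)\equiv u^q \pmod z .\]
We assume nothing about $k$ or the characteristic, and $\vi$ need not preserve $W$ or $u\gS$. It extends to the ring $\O\subset K_0[[u]]$ of series converging on the open unit disc (see \S1).

For $g\in\gS$ let $\nu(g)\in\mathbb N\cup\{\infty\}$ be the limit of the nondecreasing sequence $\operatorname{ord}_\gm\vi^n(g)$. We have $\nu(gg')=\nu(g)+\nu(g')$ and $\nu\circ\vi=\nu$. If $\vi(u)\in u\gS$, then $\nu(g)=v(g(0))$. We fix
\[E\in\gm\setminus z\gS\quad\text{with}\quad\nu(E)<\infty .\]
The last condition says that $E$ does not vanish at the fixed point of $\vi$. After multiplication by a unit, $E$ is a Weierstrass polynomial, that is, monic and congruent to a power of $u$ modulo $z$. It may be reducible. The $E$-adic completion $\wS$ of $\gS[\frac1z]$ is an $\O$-algebra and a finite product of discrete valuation rings.

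This setting contains every prism $(A,I)$, in the sense of \cite{BS}, for which $A/I$ is a complete discrete valuation ring of mixed characteristic. Indeed $A$ is then complete regular local of dimension two, $I=(E)$ with $\delta(E)$ a unit, and $\delta(\gm^2)\subset\gm$. So neither $p$ nor any $\vi^n(E)$ lies in $\gm^2$. Hence $A=W[[u]]$ for a Cohen ring $W$, and $\nu(E)=1$.

\begin{defi}
A $\vi/\gS$-module is a finite free $\gS$-module $\gM$ with an isomorphism $\vi^*\gM[\frac1E]\to\gM[\frac1E]$. Inverting $z$ on morphisms gives the category of iso-$\vi/\gS$-modules. A $\vi/\O$-module is defined like a $\vi/\gS$-module, with $\O$ in place of $\gS$.
\end{defi}

A \emph{$\vi$-module} over a ring with an endomorphism $\vi$ is a finite free module $M$ with an isomorphism $\vi^*M\to M$. In all cases we also write $\vi$ for the associated semilinear map.

\begin{defi}
An isocrystal is a $\vi$-module $\D$ over $\O$. Put $U=\D\otimes_\O\wS$. A Hodge--Pink isocrystal is a pair $(\D,V)$, where $V$ is an $\wS$-lattice in $U[\frac1E]$. Morphisms are the morphisms of isocrystals that send lattice into lattice. A subobject is a $\vi$-stable direct summand $\D'$ of the $\O$-module $\D$, with the lattice $V\cap(\D'\otimes\wS[\frac1E])$.
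\end{defi}

Suppose that $\D$ has rank one. The matrix of $\vi$ lies in $z^{t_N}\gS^\times$ for a unique integer $t_N=t_N(\D)$. There is a $g\in\gS[\frac1E]^\times$, unique up to $\gS^\times$, such that
\begin{equation}\label{tH}
V=\big(g\,\vi(g)\cdots\vi^j(g)\big)^{-1}U\quad\text{for all large }j
\end{equation}
(see \S2), and we put $t_H(\D)=\nu(g)$. If $\nu(E)=1$, the $\vi^j(E)$ are irreducible and pairwise coprime, and this simply says $V=E^{-t_H}U$. In higher rank $t_N$ and $t_H$ are those of the determinant.

\begin{defi}
A Hodge--Pink isocrystal is weakly admissible if $t_H(\D)=t_N(\D)$ and $t_H(\D')\leq t_N(\D')$ for all subobjects $\D'$.
\end{defi}

In \S2 we construct a Dieudonn\'e functor $\Diso$ from iso-$\vi/\gS$-modules to Hodge--Pink isocrystals. The objects of its essential image are called \emph{admissible}. Here is the main result.

\begin{thm}\label{main}
For all $W$, $\vi$ and $E$ as above, $\Diso$ is an equivalence from the category of iso-$\vi/\gS$-modules to the category of weakly admissible Hodge--Pink isocrystals.
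\end{thm}

Suppose that $\vi(u)\in u\gS$. Write $\vi(u)\equiv au\pmod{u^2}$ with $a\in W$, and put $\alpha=v(a)\in\{1,2,\dots,\infty\}$. Isocrystals are then the same as $\vi$-modules over $K_0[[u]]$ (Proposition~\ref{formal}). If moreover $a=0$ and $\vi(W)\subset W$, they are the same as $\vi$-modules over $K_0$. So Theorem~\ref{main} contains the main theorem of \cite{GL}, up to transporting the lattice from $\vi^*D$ to $D$.

For $a\ne0$ the statement of \cite{GL} holds only in a bounded range. Consider the hypothesis
\begin{center}
(P)\qquad $\vi(W)=W$, \ $\vi(u)\in u\gS$, \ and $E$ is Eisenstein.
\end{center}
The second condition costs nothing given the first: replace $u$ by $u-c$, where $c$ is the fixed point of the contraction $c\mapsto\vi^{-1}(f(c))$ of $zW$ and $f=\vi(u)$. Say that $V$ has amplitude $\subset[s,t]$ if $E^{-s}U\subset V\subset E^{-t}U$. Let $\mathcal C_{[s,t]}$ be the category of pairs $(D,V)$ of amplitude $\subset[s,t]$, with $D$ a $\vi$-module over $K_0$, which are weakly admissible in the sense of \cite{GL}. This means that only the $\vi$-submodules of $D$ are tested. Put $\iota(D,V)=(D\otimes\O,V)$.

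\begin{thm}\label{range}
Assume {\rm(P)}.

{\rm a)} The functor $\iota$ sends every object of $\mathcal C_{[s,t]}$ to an admissible object if and only if $t-s\leq\alpha$.

{\rm b)} It is an equivalence from $\mathcal C_{[s,t]}$ to the admissible objects of amplitude $\subset[s,t]$ if and only if $t-s<\alpha$.
\end{thm}

For the cyclotomic and Lubin--Tate lifts, $\alpha=1$.

Earlier work on other lifts starts from filtered modules and relies on Kedlaya's theorem \cite{Ke}, following Kisin \cite{Ki}. Kisin and Ren \cite{KR} treat Lubin--Tate lifts, in the presence of an action of $\Gamma$. Cais and Liu \cite{CL} attach $\vi/\gS$-modules to crystalline representations for more general lifts. They show that the Frobenius-equivariant section exists and is unique when $\alpha$ exceeds the height, which is the threshold in b). Brinon and Trihan \cite{BT} and Gao \cite{Ga} treat filtered modules with connection for $u\mapsto u^p$ and residue fields with a finite $p$-basis. General Hodge--Pink structures were studied for the standard Frobenius, in equal characteristic in \cite{GL2,Ha} and in arithmetic families in \cite{HH}.

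The use of modules over $\O$ goes back to \cite{Ki}. From \cite{GL} we take the iteration $\beta$ of \S2, the d\'evissage by extensions, and the way of passing from $\gS[\frac1z]$ to $\gS$. The new step is Proposition~\ref{exist}, which produces a bounded section by subadditivity and compactness. The choice of indices in its proof is a device from the theory of nonexpanding maps, see \cite{Ka}.

\medskip
The article is organized as follows. Section 1 introduces degrees and bounded sections of $\vi/\O$-modules. Section 2 identifies $\vi/\O$-modules with Hodge--Pink isocrystals and defines $\Diso$. Section 3 proves Theorem~\ref{main}, in a form (Theorem~\ref{disc}) that does not even need $\nu(E)<\infty$. Section 4 proves Theorem~\ref{range}. Section 5 shows that under Griffiths transversality no bound on the amplitude is needed, which recovers without Kedlaya's theorem the admissibility results of \cite{KR,CL}. Section 6 shows that Theorem~\ref{main} does not extend to regular prisms of dimension three.

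\section{$\vi/\O$-modules}

The hypothesis $\nu(E)<\infty$ is not used in this section.

For $n\geq0$ and $f=\sum a_iu^i\in K_0[[u]]$ put $v_n(f)=\inf_i(v(a_i)+iq^{-n})$. Let $B_n$ be the ring of series for which $v(a_i)+iq^{-n}\to\infty$, and let $F_n=\Frac B_n$. Then $v_n$ is a valuation on $F_n$ with values in $q^{-n}\Z$. We have $B_{n+1}\subset B_n$, $v_{n+1}\leq v_n$ on $B_{n+1}$, and $\O=\bigcap B_n$. On $\gS$ we have $v_0=\operatorname{ord}_\gm$. An element $f\in\O$ lies in $\gS[\frac1z]$ if and only if $v_n(f)$ is bounded below. On $\Frac\gS$ the limit $v_\infty=\lim v_n$ is the $z$-adic valuation. For a matrix, $v_n$ denotes the minimum over the entries.

For $a_i\ne0$ the element $\vi(a_i)\vi(u)^i$ has $v_{n+1}=v(a_i)+iq^{-n}$, and the largest exponent of $u$ at which this value is attained is $qi$. Such terms cannot cancel. Hence $\vi$ extends by continuity to maps $B_n\to B_{n+1}$, and then to $F_n\to F_{n+1}$, with
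\begin{equation}\label{iso}
v_{n+1}(\vi(f))=v_n(f).
\end{equation}

If $b\in B_n^\times$ then $v_0(b)=v_n(b)$, because $v_n\le v_0$ for both $b$ and $b^{-1}$. If $ff'=E^h$ in $\O$ with $h\geq0$, then $v_n(f)\geq-v_0(f')$ is bounded below. Therefore
\[\O^\times=z^\Z\gS^\times,\qquad \O[\tfrac1E]^\times=z^\Z\,\gS[\tfrac1E]^\times .\]

We use two classical facts. The first is Weierstrass theory and the second is due to Lazard and Gruson \cite{La,Gr}.

\begin{itemize}
\item[(F1)] $B_n$ is a principal ideal domain whose maximal ideals are generated by irreducible Weierstrass polynomials. Let $P$ be a Weierstrass polynomial and let $n$ be so large that $v_n(P)=q^{-n}\deg P$. Then each $f\in B_n$ is uniquely $Pg+R$ with $g\in B_n$, $R\in K_0[u]$ and $\deg R<\deg P$, and one has $v_n(Pg)\geq v_n(f)$. In particular $\O/P=B_n/P=\gS[\frac1z]/P$.
\item[(F2)] $\O$ is a B\'ezout domain. The functor $\M\mapsto(\M_n=\M\otimes_\O B_n)_n$ is an equivalence from finite free $\O$-modules to compatible systems of finite free $B_n$-modules. Direct summands correspond to systems of direct summands.
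\end{itemize}

Let $\M$ be a $\vi/\O$-module with basis $\be=(e_1,\dots,e_r)$. Write $\vi(\be)=\be\Phi$, so that $\vi^n(\be)=\be\Phi_n$ with $\Phi_n=\Phi\,\vi(\Phi)\cdots\vi^{n-1}(\Phi)$. Put
\[\deg\M=-v_\infty(\det\Phi).\]
A \emph{subobject} is a direct summand $\M'$ of the $\O$-module $\M$ with $\vi(\M')\subset\M'[\frac1E]$. In an adapted basis $\Phi$ is block triangular. So $\M'$ and $\M/\M'$ are $\vi/\O$-modules and the degree is additive. We call $\M$ \emph{weakly admissible} if $\deg\M=0$ and all subobjects have degree $\leq0$. We call it \emph{admissible} if it is isomorphic to $\gM\otimes_\gS\O$ for a $\vi/\gS$-module $\gM$.

Define a valuation $w_n$ on $\M\otimes F_n$ by
\[w_n\Big(\sum b_i\,\vi^n(e_i)\Big)=\min_i v_n(b_i).\]
On exterior powers we use the basis induced by $\be$. A basis $(f_i)$ of $\M\otimes F_n$ is \emph{$w_n$-orthogonal} if $w_n(\sum b_if_i)=\min(v_n(b_i)+w_n(f_i))$ for all $b_i\in F_n$. Below, $O(1)$ is a quantity bounded independently of $n$ and of the vector considered.

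\begin{lem}\label{w}
{\rm a)} One has $w_{n+1}(\vi(x))=w_n(x)$, and $\vi$ sends $w_n$-orthogonal bases to $w_{n+1}$-orthogonal bases.

{\rm b)} For a morphism $h$ there is a constant $C$ with $w_n(h(x))\geq w_n(x)-C$ for all $n,x$. Up to $O(1)$, the $w_n$ are independent of $\be$ and restrict to those of any subobject.

{\rm c)} One has $w_n(x_1\wedge\dots\wedge x_l)\geq\sum w_n(x_i)$, with equality for an orthogonal basis.

{\rm d)} If $\Phi\in z^{-d}GL_r(\gS[\frac1E])$, then $w_n(\sum b_ie_i)=\min v_n(b_i)+nd+O(1)$. In rank one this always applies, with $d=\deg\M$.

{\rm e)} If $\M\to\M'$ is an injective morphism between objects of the same rank, then $\deg\M\leq\deg\M'$.
\end{lem}

\begin{proof}
The equality in a) follows from \eqref{iso}. Given a basis $(f_i)$, write $\vi^n(e_j)=\sum_iQ_{ij}f_i$. The basis is orthogonal if and only if $v_n(Q_{ij})+w_n(f_i)\geq0$ for all $i,j$, and $\vi$ preserves this condition. The condition also gives $w_n(\bigwedge f_i)=-v_n(\det Q)\leq\sum w_n(f_i)$. The inequality in c) comes from expanding the wedge product. This proves a) and c).

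If $h$ has matrix $H$, its matrix in the bases $\vi^n(\be)$ is $\vi^n(H)$, and $v_n(\vi^n(H))=v_0(H)$. This gives the inequality in b). The rest of b) follows by applying it to a change of basis and by using an adapted basis.

For d), choose $m\geq0$ such that $E^m(z^d\Phi)^{\pm1}$ has entries in $\gS$. We have
\begin{equation}\label{sumE}
0\leq\sum_{i=0}^{n-1}v_n(\vi^i(E))=\sum_{j=1}^nv_j(E)\leq\frac{\deg E}{q-1}.
\end{equation}
So $v_n((z^{nd}\Phi_n)^{\pm1})\geq-m\deg E/(q-1)$, and d) follows from $w_n(\be b)=v_n(\Phi_n^{-1}b)$.

For e), pass to determinants, where the map is multiplication by some $b\neq0$ in $\O$. By b) and d), $n\deg\M\leq v_n(b)+n\deg\M'+O(1)$, and $v_n(b)\leq v_0(b)$.
\end{proof}

The module of \emph{bounded sections} of $\M$ is
\[\M^b=\{x\in\M:\ \inf_n w_n(x)>-\infty\}.\]
It is an $\gS[\frac1z]$-module, functorial in $\M$. If $E^h\Phi$ has entries in $\O$, then $E^h\vi(\M^b)\subset\M^b$. If $x\in\M$ and $Px\in\M^b$ for some nonzero $P\in\gS$, then $x\in\M^b$.

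\begin{prop}\label{ff}
The functor $\gM\mapsto\gM\otimes_\gS\O$ on iso-$\vi/\gS$-modules is fully faithful, and its values are weakly admissible.
\end{prop}

\begin{proof}
Let $\M=\gM\otimes\O$. By Lemma~\ref{w}\,d), $\M^b=\gM[\frac1z]$, which gives full faithfulness. Clearly $\deg\M=0$. Let $\M'$ be a subobject of rank $l$ and let $x$ generate $\Lambda^l\M'\subset\Lambda^l\M$. Lemma~\ref{w}\,d) for $\Lambda^l\M'$ gives $w_n(x)=n\deg\M'+O(1)$. For $\Lambda^l\M$ it shows that $w_n(x)$ is bounded above. Hence $\deg\M'\leq0$.
\end{proof}

\section{Construction of the Dieudonn\'e functor}

\begin{lem}\label{unit}
Let $g\in\gS$ with $\nu(g)<\infty$, and let $n\geq0$. Then $\vi^j(g)\in B_n^\times$ for all large $j$.
\end{lem}

\begin{proof}
By \eqref{iso}, $v_{n+1}(\vi^j(g))=v_0(\vi^{j-n-1}(g))$. So for large $j$ the series $\vi^j(g)$ has $v_0=v_{n+1}=\nu(g)$. Each nonconstant term then has $v_0\geq v_n>\nu(g)$. Hence the constant term has valuation $\nu(g)$ and strictly dominates for $v_n$.
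\end{proof}

A \emph{modification} of a $\vi/\O$-module $\mathcal N$ is a system $L=(L_n)$ of $B_n$-lattices in $\mathcal N\otimes F_n$ with $B_nL_{n+1}=L_n$. By (F2) we may view it as a finite free $\O$-module. We define the modification $\vi L$ by $(\vi L)_{n+1}=B_{n+1}\vi(L_n)$. Write $L\sim_{n,g}L'$ if $L_n[\frac1g]=L'_n[\frac1g]$. Call $L$ and $L'$ \emph{close} if $L\sim_{0,g}L'$ for some $g\in\gS$ with $\nu(g)<\infty$. This is an equivalence relation.

\begin{lem}\label{fix}
Let $T$ be a map on modifications such that $L\sim_{n,g}L'$ implies $TL\sim_{n+1,\vi(g)}TL'$. Suppose that $L$ is close to $TL$. Then for each $n$ the lattice $(T^jL)_n$ is independent of $j\gg0$, and the limit is the unique fixed point of $T$ close to $L$.
\end{lem}

\begin{proof}
If $L\sim_{0,g}L'$, then $T^jL\sim_{j,\vi^j(g)}T^jL'$. So $T^jL$ and $T^jL'$ are close, and $(T^jL)_n=(T^jL')_n$ for $j\gg0$ by Lemma~\ref{unit}. This gives uniqueness and, for $L'=TL$, the existence of a limit $L^\infty$ close to $L$. For $j\gg0$ we have $L^\infty\sim_{n,1}T^jL$, hence $TL^\infty\sim_{n+1,1}T^{j+1}L$. So $L^\infty$ is fixed.
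\end{proof}

Let $\M$ be a $\vi/\O$-module. Since $\M\sim_{0,E}\vi\M$, there is a unique modification $\D$ close to $\M$ with $\vi\D=\D$. It is an isocrystal, and $\vi^j(\be)$ is a basis of $\D_n$ for $j\gg0$. We have $\D\otimes F_n=\M\otimes F_n$, and $F_n$ maps to $\wS[\frac1E]$ for large $n$. So $V=\M\otimes\wS$ is a lattice in $\D\otimes\wS[\frac1E]$.

\begin{defi}
We put $\mathbb D(\M)=(\D,V)$ and $\Diso(\gM)=\mathbb D(\gM\otimes_\gS\O)$.
\end{defi}

\begin{prop}\label{dict}
The functor $\mathbb D$ is an equivalence from $\vi/\O$-modules to Hodge--Pink isocrystals. It is bijective on subobjects and commutes with quotients, tensor products and determinants. The invariant $t_H$ is well defined, and $\deg\M=t_H(\D)-t_N(\D)$.
\end{prop}

\begin{proof}
Let $(\D,V)$ be given. For a modification $L$ of $\D$, let $\beta L$ be the modification that agrees with $\vi L$ after inverting $E$ and has completion $V$ along $E$. It exists and is unique, since a lattice over a principal ideal domain is determined by its completions and may be changed at finitely many of them. The map $\beta$ satisfies the hypothesis of Lemma~\ref{fix}, and $\beta\D\sim_{0,E}\D$. Let $\M=\lim\beta^j\D$. The equation $\beta\M=\M$ says exactly that $\M$ is a $\vi/\O$-module with $\M\otimes\wS=V$.

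Both constructions are functorial, since each step of the iterations is. They are mutually inverse by the uniqueness in Lemma~\ref{fix}.

By (F2), the subobjects of $\M$ and those of $\D$ both correspond to the compatible $\vi$-stable systems of subspaces of $\M\otimes F_n=\D\otimes F_n$. The bases $\vi^j(\be)$, with $\be$ adapted, show that $\mathbb D$ commutes with subobjects and quotients. They also give the assertion on tensor products and determinants.

It remains to treat rank one. Write $\vi(e)=z^{-d}g\,e$ with $d=\deg\M$ and $g\in\gS[\frac1E]^\times$. Since $\vi^j(e)$ generates $U$ for $j\gg0$ and $e$ generates $V$, the element $g$ satisfies \eqref{tH}. Formula \eqref{tH} defines a homomorphism from $\gS[\frac1E]^\times/\gS^\times$ to the group of lattices in $\wS[\frac1E]$. These are free abelian groups of the same finite rank, and we have just seen that the map is surjective. So it is bijective and $t_H=\nu(g)$ is well defined.

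For $j\gg0$, a generator of $\D$ has the form $b\,\vi^j(e)$ with $b\in B_0^\times$. Frobenius multiplies it by $z^{-d}\vi^j(g)\vi(b)/b$. As $\vi(b)\in B_1^\times$, we have $v_0(\vi(b))=v_1(\vi(b))=v_0(b)$. Applying $v_0$ gives $t_N=-d+\nu(g)$.
\end{proof}

\section{Weakly admissible implies admissible}

By Propositions~\ref{ff} and~\ref{dict}, Theorem~\ref{main} follows from the next statement. In this section $E\in\gm\setminus z\gS$ is arbitrary.

\begin{thm}\label{disc}
Every weakly admissible $\vi/\O$-module is admissible.
\end{thm}

We state three propositions, deduce the theorem from them, and then prove them.

\begin{prop}\label{exist}
If $\M\neq0$ has degree $0$, then $\M^b\neq0$.
\end{prop}

\begin{prop}\label{span}
Let $\M$ have rank $r$ and degree $\leq0$. If $\M^b$ contains $r$ elements that are linearly independent over $\O$, then $\M$ is admissible.
\end{prop}

\begin{prop}\label{ext}
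If a subobject $\M'$ of $\M$ and the quotient $\M/\M'$ are admissible, then so is $\M$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{disc}, granting the three propositions]
We use induction on the rank. Let $\M\neq0$ be weakly admissible, and let $\M'$ be the intersection of $\M$ with the $\Frac\O$-span of $\M^b$. It is a direct summand because $\O$ is B\'ezout, and it is a subobject because $E^h\vi(\M^b)\subset\M^b$. So $\deg\M'\leq0$. It is nonzero by Proposition~\ref{exist}. We have $\M'^b=\M^b$ by Lemma~\ref{w}\,b), so $\M'$ is admissible by Proposition~\ref{span}. In particular $\deg\M'=0$. Then $\M/\M'$ is weakly admissible, hence admissible by induction. Proposition~\ref{ext} finishes the proof.
\end{proof}

\begin{lem}\label{orth}
Every $B_n$-submodule $L$ of $B_n^r$ has a basis that is orthogonal for $v_n$.
\end{lem}

\begin{proof}
The graded ring of $B_n$ for $v_n$ is $k[Z^{\pm1},T]$, where $Z$ and $T$ are the symbols of $z$ and $u$. A nonzero homogeneous element, viewed as a polynomial in $T$, has invertible leading coefficient. By Euclidean division, every homogeneous ideal has one homogeneous generator. By induction on $r$, the graded submodule $\operatorname{gr}L$ of $(\operatorname{gr}B_n)^r$ has a homogeneous basis. Lift it to elements $f_i\in L$. They are orthogonal because their symbols are independent. They generate $L$ by successive approximation, since $B_n$ is complete and $v_n$ is discrete.
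\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Multiplying $\Phi$ by a power of $E$ changes neither the degree nor, by \eqref{sumE}, the module $\M^b$. We may therefore assume that $\Phi^{-1}$ has entries in $\O$. Then $\M_n\subset\bigoplus B_n\vi^n(e_i)$, so $\M_n$ has a $w_n$-orthogonal $B_n$-basis by Lemma~\ref{orth}. For $i\leq j$ we have $\M_j\subset\M_i$, and we put
\[\rho(i,j)=\sup_{0\neq x\in\M_j}\big(w_j(x)-w_i(x)\big),\qquad\rho_n=\rho(0,n).\]
Since $v_i\geq v_j$ on $B_j$, the supremum is attained at a member of any $w_j$-orthogonal basis of $\M_j$.

\emph{Step 1: $\rho(i+1,j+1)\leq\rho(i,j)$.} Let $(f_l)$ be a $w_j$-orthogonal basis of $\M_j$, and let $x\in\M_{j+1}$. As $\Phi^{-1}$ has entries in $\O$, we can write $x=\sum b_l\vi(f_l)$ with $b_l\in B_{j+1}$. By Lemma~\ref{w}\,a),
\begin{align*}
w_{i+1}(x)&\geq\min_l\big(v_{i+1}(b_l)+w_i(f_l)\big)\\
&\geq\min_l\big(v_{j+1}(b_l)+w_j(f_l)\big)-\rho(i,j)=w_{j+1}(x)-\rho(i,j).
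\end{align*}
In particular $\rho(i,n)\leq\rho_{n-i}$.

\emph{Step 2: $\rho_n$ is bounded below.} Let $(f_l)$ be a $w_n$-orthogonal basis of $\M_n$. Then $\bigwedge f_l=b\bigwedge e_l$ with $b\in B_n^\times$, so $v_n(b)=v_0(b)$. By Lemma~\ref{w}\,c),
\[r\rho_n\geq\sum_l\big(w_n(f_l)-w_0(f_l)\big)\geq w_n\big(\textstyle\bigwedge f_l\big)-w_0\big(\bigwedge f_l\big)=w_n\big(\bigwedge e_l\big).\]
The right side is $O(1)$ by Lemma~\ref{w}\,d), since $\deg\M=0$.

\emph{Step 3: for each $m$ there is $x\in\M_m$ with $w_0(x)=0$ and $w_i(x)\geq0$ for all $i\leq m$.} Choose $\varepsilon>0$ with $m\varepsilon<q^{-m}$. By Step 2, $\rho_n+n\varepsilon\to+\infty$. So there is $n\geq m$ such that $\rho_n+n\varepsilon\geq\rho_l+l\varepsilon$ for all $l\leq n$. Take $x\in\M_n$ with $w_n(x)-w_0(x)=\rho_n$, and multiply it by a power of $z$ so that $w_0(x)=0$. For $i\leq m$, Step 1 gives
\[w_i(x)\geq w_n(x)-\rho(i,n)\geq\rho_n-\rho_{n-i}\geq-i\varepsilon>-q^{-m}.\]
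As $w_i(x)\in q^{-m}\Z$, we get $w_i(x)\geq0$.

\emph{Step 4: passage to the limit.} Consider the $W$-modules
\[L_m=\{x\in\M_m:\ w_i(x)\geq0\text{ for all }i\leq m\},\qquad Q_m=L_m/z^{m+1}L_m .\]
In the basis $\be$, the module $L_m$ lies between two balls of $B_m^r$ for $v_m$. The inclusions $L_{m+1}\subset L_m$ make $(Q_m)$ a projective system.

The image of $Q_{m+1}$ in $Q_m$ has finite length. Indeed, $v_{m+1}\geq-C$ on $L_{m+1}$ for some $C$. The part of degree $\geq J$ in $u$ of an element of $L_{m+1}$ therefore has $v_m\geq-C+J(q^{-m}-q^{-m-1})$. For a large fixed $J$ it lies in $z^{m+1}L_m$. The parts of degree $<J$ lie in a finitely generated $W$-module, and $Q_m$ is killed by $z^{m+1}$.

It follows that the images of the $Q_l$ in $Q_m$ stabilize as $l\to\infty$, say to $Q'_m$, and that the maps $Q'_{m+1}\to Q'_m$ are surjective. By Step 3, $Q'_0\neq0$. So we can choose $x_m\in L_m$ with $x_0\notin zL_0$ and $x_{m+1}-x_m\in z^{m+1}L_m$. This sequence converges in every $\M_m$. Its limit lies in $\bigcap L_m\subset\M^b$ and is congruent to $x_0$ modulo $zL_0$, so it is nonzero.
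\end{proof}

\begin{proof}[Proof of Proposition~\ref{span}]
For $x_1,\dots,x_r\in\M^b$ write $\bigwedge x_i=f\bigwedge e_i$. By Lemma~\ref{w}\,c) and d), $v_n(f)+n\deg\M$ is bounded below. For some choice $f\neq0$, and $v_n(f)\leq v_0(f)$ then forces $\deg\M=0$. Hence $f\in\gS[\frac1z]$ for every choice.

Choose the $x_i$ so that $f\neq0$ and the Weierstrass polynomial of $f$ has minimal degree. Suppose that it has an irreducible factor $P$. The $x_i$ are dependent in $\M/P\M$, a vector space over $\gS[\frac1z]/P$. So $\sum c_ix_i=Py$ with $y\in\M$, $c_i\in\gS[\frac1z]$ and some $c_j=1$. Then $y\in\M^b$, and replacing $x_j$ by $y$ replaces $f$ by $f/P$. This contradicts minimality. Hence $f$ is a unit and $(x_i)$ is a basis of $\M$.

For $y=\sum c_ix_i$ with $c_i\in F_n$ we have
\begin{equation}\label{comp}
w_n(y)=\min v_n(c_i)+O(1).
\end{equation}
The lower bound holds because the $x_i$ are bounded. For the upper bound, apply Lemma~\ref{w}\,c) to $x_1\wedge\dots\wedge y\wedge\dots\wedge x_r=c_j\bigwedge x_i$ and use $w_n(\bigwedge x_i)=O(1)$. In particular $\M^b=\bigoplus\gS[\frac1z]x_i$.

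The space $\M^b\otimes\Frac\gS$ is stable under $\vi$. Let $\Lambda$ be the set of its elements $y$ with $\liminf w_n(y)\geq0$. By \eqref{comp} it is a lattice over the discrete valuation ring $\gS_{(z)}$, and $\vi(\Lambda)\subset\Lambda$ by Lemma~\ref{w}\,a). Put $\gM=\M^b\cap\Lambda$. This is a finitely generated $\gS$-module with $\gM[\frac1z]=\M^b$ and $\gM_{(z)}=\Lambda$. It is the intersection of its localizations in height one, hence reflexive. So it is free, as $\gS$ is regular local of dimension two.

In a basis of $\gM$, the matrix of $\vi$ has entries in $\gS[\frac1{zE}]\cap\gS_{(z)}=\gS[\frac1E]$. Its determinant lies in $\gS[\frac1E]^\times$ because $\deg\M=0$. So $\gM$ is a $\vi/\gS$-module, and $\gM\otimes\O=\M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext}]
In a suitable basis $\Phi=\left(\begin{smallmatrix}\Phi'&X\\0&\Phi''\end{smallmatrix}\right)$, where $\Phi'$ and $\Phi''$ are invertible over $\gS[\frac1E]$. The change of basis $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ replaces $X$ by $X+\Phi'\vi(Y)-Y\Phi''$. It suffices to find $Y$ over $\O$ such that this matrix has entries in $\gS[\frac1{zE}]$. The denominator $z$ is then removed by rescaling the basis of $\M'$.

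Put $A(Y)=E^h\Phi'\vi(Y)\Phi''^{-1}$ and $X_1=E^hX\Phi''^{-1}$. For $h$ large, $X_1$ has entries in $\O$, and $A$ sends matrices over $B_n$ to matrices over $B_{n+1}$ with $v_{n+1}(A(Y))\geq v_n(Y)$. Fix $n$ such that (F1) applies to $E$. For $f\in B_l$ with $l\geq n$, perform the division $f=E^hu^Ng+R$ and put $\theta(f)=u^Ng\in B_l$. For $f\in B_{n+1}$,
\begin{align*}
v_n(\theta(f))&\geq v_{n+1}(\theta(f))+N(q^{-n}-q^{-n-1})\\
&\geq v_{n+1}(f)-h\,v_{n+1}(E)+N(q^{-n}-q^{-n-1}).
\end{align*}
So for $N$ large, $Y\mapsto\theta(A(Y)+X_1)$ is a contraction on matrices over $B_n$. Let $Y$ be its fixed point. If $Y$ has entries in $B_l$, the fixed point equation shows that it has entries in $B_{l+1}$. Hence $Y$ has entries in $\O$. Finally $A(Y)+X_1-E^hY$ has entries in $K_0[u]$, which is what we need.
\end{proof}

\section{Formal and constant isocrystals}

In this section $\vi(u)\in u\gS$, so that $\vi(u)\in u\gm$ and $\vi$ extends to $\A=K_0[[u]]$. Let $H$ be a $\vi$-module over $\A$. On $u^iH/u^{i+1}H\simeq H/uH$, Frobenius acts as $a^i\vi$. For $N\geq1$, call $H$ \emph{$N$-small} if $a^N\vi$ is topologically nilpotent on $H/uH$. This holds for all large $N$. It implies that $1-\vi$ is bijective on $u^NH$, and hence
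\begin{equation}\label{small}
H^{\vi=1}\xrightarrow{\ \sim\ }(H/u^NH)^{\vi=1}.
\end{equation}

\begin{prop}\label{formal}
The functor $\D\mapsto\D\otimes_\O\A$ is an equivalence from isocrystals to $\vi$-modules over $\A$, and it is bijective on subobjects.
\end{prop}

\begin{proof}
Using internal Hom, full faithfulness amounts to showing that any $x\in(\D\otimes\A)^{\vi=1}$ lies in $\D$. For $b\in u^NB_0$ we have $v_0(\vi(b))\geq v_0(b)+N$. So for $N$ large, $1-\vi$ is bijective on $u^N\D_0$ as well as on $u^N\D\otimes\A$. Write $x=x'+y$ with $x'\in\D$ and $y\in u^N\D\otimes\A$. Then $(1-\vi)y=-(1-\vi)x'\in u^N\D_0$. Hence $y$ and $x$ lie in $\D_0$. The equation $x=\vi(x)$ now gives $x\in\D_n$ for all $n$.

Let $H$ be a $\vi$-module over $\A$ with matrix $\Phi$, and choose $N$ such that $\Hom(H,H)$ is $N$-small. In the basis $\vi^j(\be)$ the matrix is $\vi^j(\Phi)$. Since $\vi^j(u)\in\gm^{j+1}$, its determinant is congruent modulo $u^N$ to an element of $z^\Z\gS^\times$ when $j$ is large. The group $SL_r(\A/u^N)$ is generated by elementary matrices. So $\vi^j(\Phi)$ is congruent modulo $u^N$ to an element of $GL_r(\O)$. This defines an isocrystal $\D$ with $\D/u^N\simeq H/u^N$, and the isomorphism lifts to $\D\otimes\A\simeq H$ by \eqref{small}.

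A subobject $H'$ of $\D\otimes\A$ therefore comes from a morphism $\D'\to\D$. The saturation of the image is a subobject of $\D$ inducing $H'$. It is the only one, since any such subobject equals $\D\cap H'$.
\end{proof}

If $a=0$, every $H$ is $1$-small. If moreover $\vi(W)\subset W$, it follows that $D\mapsto D\otimes_{K_0}\O$ is an equivalence from $\vi$-modules over $K_0$ to isocrystals, bijective on subobjects.

Under (P) we use the slope decomposition \cite[\S14.4]{Ke2}: every $\vi$-module over $K_0$ is uniquely a direct sum of isoclinic ones of distinct slopes. Here isoclinic of slope $\mu$ means $v(\Phi_n^{\pm1})/n\to\pm\mu$, and then $t_N$ is $\mu$ times the dimension. The slopes of an isocrystal $\D$ are those of $\D/u\D$.

\begin{proof}[Proof of Theorem~\ref{range}: sufficiency]
After twisting by an object of rank one, we may assume $s=0$. Let $(D,V)\in\mathcal C_{[0,t]}$. Each isoclinic part of $D$ satisfies $0\leq t_H\leq t_N$ as a subobject, and $t_N\leq t_H\leq t\cdot\dim$ as a quotient. So the slopes of $D$ lie in $[0,t]$.

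The same holds for an object $\Diso(\gM)$ of amplitude $\subset[0,t]$. Indeed $U$ is generated by $\vi(\gM)$, because the $\vi^j(E)$ with $j\geq1$ are prime to $E$. So $\Phi$ and $E^t\Phi^{-1}$ have entries in $\gS$, while $\D/u\D=(\gM/u\gM)[\frac1z]$.

Now consider isocrystals whose slopes lie in a fixed set in which all differences are $<\alpha$. Their internal Homs are $1$-small. By \eqref{small} and Proposition~\ref{formal}, reduction modulo $u$ is fully faithful on them. So each has the form $D\otimes\O$, and their morphisms and subobjects come from $K_0$. With Theorem~\ref{main}, this proves a) and b) for $t<\alpha$.

Let $t=\alpha$ and $(D,V)\in\mathcal C_{[0,t]}$. The part $D'$ of slope $0$ has $t_H=t_N=0$, so $D'$ and $D/D'$ are objects of $\mathcal C_{[0,t]}$. In each of them the slopes differ by less than $\alpha$. So their images under $\iota$ are weakly admissible, hence admissible. By Propositions~\ref{dict} and~\ref{ext}, $\iota(D,V)$ is admissible.
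\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}: necessity]
We may assume $a\neq0$ and $s=0$. The $\vi$-module $(\A,a^{-1}\vi)$ is $2$-small. By \eqref{small} and Proposition~\ref{formal} there is $\tau\in u+u^2\O$ with $\vi(\tau)=a\tau$. Let $m$ be the order of vanishing of $\tau$ along $E$. Multiplication by $\tau$ is a nonzero morphism from $(\O,a\vi)$ with lattice $E^{-m}\wS$ to $(\O,\vi)$ with lattice $\wS$. By Lemma~\ref{w}\,e) and Proposition~\ref{dict}, $m\leq\alpha$.

For a $\vi$-module $\Delta$ over $K_0$, let $\Delta(a)$ be $\Delta$ with Frobenius $a\vi$. For $h\geq0$ put
\[D=\Delta\oplus\Delta(a),\qquad G=\{(\tau x,x):x\in\Delta\otimes\O\},\qquad V=U+E^{-h}G\otimes\wS .\]
Then $\iota(D,V)$ has amplitude $\subset[0,h]$. It is the direct sum of the subobjects $\Delta\otimes\O$ and $G\simeq\Delta(a)\otimes\O$. With $d=\dim\Delta$, we have
\[t_H(\Delta)=0,\qquad t_H(G)=t_H(D)=hd,\qquad t_H(\Delta(a))=d\min(h,m).\]

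Take $\Delta$ trivial of rank one and $h=\alpha$. Both summands of $\iota(D,V)$ are admissible, so $(D,V)\in\mathcal C_{[0,\alpha]}$. The projector onto $G$ does not come from an endomorphism of $D$. Hence $\iota$ is not full when $t\geq\alpha$, which completes b).

Take instead $h=\alpha+1$, and $\Delta$ with basis $d_1,d_2$ such that $\vi(d_1)=d_2$ and $\vi(d_2)=zd_1$. Then $t_H(D)=t_N(D)=2\alpha+2$. The modules $\Delta$ and $\Delta(a)$ are simple, of slopes $\frac12$ and $\alpha+\frac12$, so they are the only nonzero proper $\vi$-submodules of $D$. We have $t_H(\Delta)=0<1=t_N(\Delta)$ and $t_H(\Delta(a))\leq2\alpha<2\alpha+1=t_N(\Delta(a))$. So $(D,V)\in\mathcal C_{[0,\alpha+1]}$. But $t_H(G)=2\alpha+2>t_N(G)$, so $\iota(D,V)$ is not admissible. This completes a).
\end{proof}

\section{Griffiths transversality}

Assume (P), that $K_0$ has characteristic $0$, and that $q=0$ in $k$. Let $D$ be a $\vi$-module over $K_0$, and put $\partial=1\otimes\frac d{du}$. The field $K=\wS/E$ embeds canonically in $\wS$. A filtration of $D_K=D\otimes K$ defines the lattice
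\[V=\sum_iE^{-i}\,\mathrm{Fil}^iD_K\otimes_K\wS,\]
which satisfies $\partial V\subset E^{-1}V$. On each $\vi$-submodule of $D$, the filtration and the lattice have the same $t_H$. So the next proposition attaches an iso-$\vi/\gS$-module to every filtered $\vi$-module that is weakly admissible in Fontaine's sense. For the lifts of \cite{KR,CL} this consequence was known, by way of Kedlaya's theorem. The argument with the derivation is modelled on \cite[\S1.3]{Ki}.

\begin{prop}
If $\partial V\subset E^{-1}V$ and $(D,V)$ is weakly admissible in the sense of \cite{GL}, then $\iota(D,V)$ is admissible.
\end{prop}

\begin{proof}
Put $\lambda=\prod_{n\geq0}\vi^n(E/E(0))\in\O$ and $\nabla=\lambda\partial$. With $f=\vi(u)$ we have
\[\nabla\vi=c\,\vi\nabla,\qquad c=f'E/E(0).\]
Here $c\neq0$, and $c\in\gS$ because $f'\in z\gS$. If a modification $L$ of $D\otimes\O$ is stable under $\nabla$, then so is $\vi L$. So is $\beta L$, since $\nabla V\subset V$. Hence $\M=\lim\beta^j(D\otimes\O)$ is stable under $\nabla$.

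Suppose that $\M$, which has degree $0$, is not weakly admissible. The degrees $t_H-t_N$ of its subobjects are bounded in terms of the amplitude and the slopes. Choose a subobject $\M'$ of maximal degree, and of minimal rank among these. Then $\deg\M'>0$, every nonzero quotient of $\M'$ has degree $>0$, and every subobject of $\M/\M'$ has degree $\leq0$.

The derivation $\nabla$ induces an $\O$-linear morphism $\M'\to(\M/\M',c\vi)$. Both sides are $\vi/\O$-modules relative to $z^{-v_\infty(c)}c$ in place of $E$, a change that affects neither subobjects nor degrees. Suppose that this morphism is nonzero, with kernel $\mathcal K$ and saturated image $\mathcal I$. Lemma~\ref{w}\,e) gives the contradiction
\[0<\deg(\M'/\mathcal K)\leq\deg(\mathcal I,c\vi)\leq\deg(\mathcal I,\vi)\leq0 .\]
So the subobject $\D'\subset D\otimes\O$ corresponding to $\M'$ is stable under $\partial$. In characteristic $0$, the module $\D'\otimes\A$ is then generated by horizontal sections. Hence $\D'=D'\otimes\O$ for a $\vi$-submodule $D'\subset D$, and $t_H(D')>t_N(D')$. This contradicts the hypothesis. So $\M$ is weakly admissible, and Theorem~\ref{disc} applies.
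\end{proof}

\section{A counterexample in dimension three}

One would like Theorem~\ref{main} to hold for all complete regular local prisms. It fails already in dimension three, even for the standard lift and a minuscule lattice, and even if reflexive modules are allowed.

Let $\gS=\Z_p[[u]]$ and $\gS'=\Z_p[[u,y]]$, with $\vi(u)=u^p$, $\vi(y)=y^p$ and $E=u+p$. Let $\Delta=\mathbb Q_pd_1\oplus\mathbb Q_pd_2$ with $\vi(d_1)=d_2$ and $\vi(d_2)=pd_1$. Over the $E$-adic completion $\wS'$ of $\gS'[\frac1p]$, consider
\[V=\Delta\otimes\wS'+E^{-1}\wS'\big((u-y)d_1+yd_2\big).\]
The vector in parentheses is unimodular, since $u$ is a unit of $\wS'$. So $t_H=t_N=1$ at every point. As $\Delta$ stays simple under unramified extension, $(\Delta,V)$ is weakly admissible at every point. The two $\vi$-equivariant specializations $y\mapsto0$ and $y\mapsto u$ send $V$ to
\[V_1=U+E^{-1}\wS d_1,\qquad V_2=U+E^{-1}\wS d_2 .\]
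Thus $(\Delta,V)$ is not in the image of any Dieudonn\'e functor compatible with specialization, by the following proposition.

\begin{prop}
Let $\gM$ be a finitely generated reflexive $\gS'$-module with an isomorphism $\vi^*\gM[\frac1E]\to\gM[\frac1E]$ and an identification of $\vi$-modules $(\gM/(u,y))[\frac1p]=\Delta$. Let $\gM_1$ and $\gM_2$ be the biduals of its restrictions to $y=0$ and $y=u$. Then one cannot have $\Diso(\gM_i)=\iota(\Delta,V_i)$ for both $i=1,2$, compatibly with this identification.
\end{prop}

\begin{proof}
The module $\gM$ is locally free outside the closed point, so the $\gM_i$ are $\vi/\gS$-modules with $(\gM_i/u)[\frac1p]=\Delta$. As $\gS'$ is factorial, the bidual of $\Lambda^2\gM$ has a generator $\omega$. Its restrictions generate $\Lambda^2\gM_i$ outside the closed point, hence everywhere. Evaluating $\omega$ at $u=y=0$ shows that the lattices $\gM_1/u$ and $\gM_2/u$ of $\Delta$ have the same determinant.

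Let $\gM_0$ have basis $e_1,e_2$ with $\vi(e_1)=e_2$ and $\vi(e_2)=Ee_1$. Put $\lambda_0=\prod_{n\geq0}\vi^{2n}(E/p)$. The vectors $d_1=\lambda_0e_1$ and $d_2=\vi(\lambda_0)e_2$ identify $\Diso(\gM_0)$ with $\iota(\Delta,V_1)$, and $\gM_0/u$ with $\Lambda_0=\Z_pd_1+\Z_pd_2$.

The space $\gM_0\otimes\mathbb F_p((u))$ has no $\vi$-stable line. Indeed, such a line would be spanned by $e_1+xe_2$ with $ux\vi(x)=1$, and comparing $u$-adic valuations rules this out. Now take an isomorphism of iso-$\vi/\gS$-modules with source $\gM_0$, and scale it by a power of $p$ to be integral and nonzero modulo $p$. It is then injective modulo $p$. Its determinant is a unit of $\gS[\frac1p]$ prime to $p$, so it is an isomorphism over $\gS$.

The linear map $\Pi:d_1\mapsto d_2,\ d_2\mapsto pd_1$ is an isomorphism $(\Delta,V_1)\to(\Delta,V_2)$. Suppose that $\Diso(\gM_i)=\iota(\Delta,V_i)$ for both $i$. By full faithfulness and the preceding paragraph, $\gM_1/u=p^j\Lambda_0$ and $\gM_2/u=p^l\Pi\Lambda_0$ for some integers $j,l$. Since $\det\Pi=-p$, comparing determinants gives $2j=2l+1$, which is impossible.
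\end{proof}

\end{document}
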